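\documentclass{article}
\usepackage{amsmath,amssymb}

\title{\bf A Counting Proof of the Bernstein--Frenkel--Khovanov
Categorification Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\cO{\mathcal O}
\def\cV{\mathcal V}
\def\cR{\mathcal R}
\def\slt{\mathfrak{sl}_2}
\def\gl{\mathfrak{gl}_n}
\def\fa{\mathfrak a}
\def\dU{\dot U(\mathfrak{sl}_2)}
\def\dB{\dot{\mathbb B}}
\def\vn{V_1^{\otimes n}}
\def\lot{\otimes^{L}_A}
\def\Id{\mathrm{Id}}
\def\Hom{\mathrm{Hom}}
\def\Tor{\mathrm{Tor}}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

Lusztig's canonical basis of $\dU$ has nonnegative structure constants [Lu].
Bernstein, Frenkel and Khovanov [BFK] realized these constants as
multiplicities of functors. They identified the tensor power $\vn$ of the
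two-dimensional representation with the Grothendieck group of a sum $\cO_n$ of
singular blocks of category $\cO$ for $\gl$. They lifted the action of $\dU$ to
projective functors, and the commuting action of the Temperley--Lieb algebra to
derived Zuckerman functors. The central result, Theorem~4 of [BFK], says that
the nonzero lifts of canonical basis elements are exactly the indecomposable
projective functors on $\cO_n$, each obtained once. The purpose of this paper is
to give a short elementary proof of it.

The original proof first finds the characters of the indecomposable projective
modules. This takes the Kazhdan--Lusztig conjecture, Koszul duality [BGS], the
Lascoux--Sch\"utzenberger formulas and a calculus of Jones--Wenzl projectors.
Later treatments of canonical bases in category $\cO$, such as [FKS] and [MM2],
also rest on Kazhdan--Lusztig theory. A second route goes through graded
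2-categories. Lauda [La] proved that the canonical basis lifts to indecomposable
1-morphisms in his categorification of $\slt$, and Beliakova and Lauda
[BL, Proposition~2.7] proved the analogue for bimodules over cohomology rings of
Grassmannians; see also [We]. This route requires constructing the 2-categories,
controlling their graded morphism spaces, and returning to $\cO$ through
Soergel's theorems [So].

We use none of these tools. The Bernstein--Gelfand classification [BG], which
[BFK] also uses, gives the number of indecomposable projective functors between
two blocks. It equals the number of candidates $B_0,\dots,B_m$ supplied by the
canonical basis. Evaluation on one Verma module shows that $B_t$ has a summand
occurring in no later candidate. Evaluation on one parabolic Verma module shows
that it has a summand occurring in no earlier candidate. There is then no room
for any $B_t$ to have two summands. The only other input is the basic theory of
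Verma flags. No character of a simple or projective module, no grading and no
space of natural transformations has to be determined.

Section~\ref{prelim} fixes notation and states the classical facts we use.
Section~\ref{proj} proves Theorems~1--4 of [BFK]; the whole proof of the
canonical basis theorem is in Section~\ref{main}. The remaining sections are
independent of that proof and complete the categorification.
Section~\ref{zuck} proves the Temperley--Lieb relations for Zuckerman functors
(Theorems~5 and~6 of [BFK]). One Euler characteristic formula replaces the case
by case computation of derived functors on Verma and parabolic Verma modules.
Section~\ref{parab} briefly treats the dual, parabolic realization, and there we
claim no new idea. We do not discuss the comultiplication, or the conjectures of
[BFK], for which see [St] and [RH].

Several ingredients have precedents. Chuang and Rouquier [CR, Section~5] filter
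an $\slt$-categorification using the vanishing of powers of $E$ and $F$.
Distinguishing functors by the modules they kill is standard in the theory of
cells, see [MM1]. The classes of our test modules are built from the cups of the
graphical calculus [FK]; as vectors killed by inclusion matrices they are
classical in design theory [GJ]. What we believe to be new is the observation
that the two opposite tests and a count prove the theorem. In
Section~\ref{zuck}, the splitting by an adjunction map follows [BFK] and [MP],
and tensoring with an idempotent ideal is a known description of the twisting
functor [MS].

\section{The algebra $\dU$ and highest weight categories}
\label{prelim}

\subsection{The canonical basis and the module $\vn$}

The ring $\dU$ is generated by the elements $E^{(a)}1_j$ and $F^{(a)}1_j$, for
$a\ge0$ and $j\in\Z$. Here $1_j$ is the idempotent of weight $j$, and
$E^{(a)},F^{(a)}$ are divided powers. The canonical basis $\dB$ consists of
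\begin{equation}\label{basis}
E^{(a)}1_{-i}F^{(b)}\quad(i\ge a+b),\qquad
F^{(b)}1_{i}E^{(a)}\quad(i>a+b),\qquad a,b\ge0 .
\end{equation}
The left and right weights have sum $\le0$ for an element of the first kind, and
sum $>0$ for an element of the second kind.

Let $V_1=\Z v_0\oplus\Z v_1$, with $Ev_0=v_1$, $Fv_1=v_0$ and $Ev_1=Fv_0=0$.
We identify a binary word $I$ of length $n$ with the set of positions of its
ones. The corresponding tensor $v(I)\in\vn$ has weight $2|I|-n$. Let
$\langle\ ,\ \rangle$ be the form for which the $v(I)$ are orthonormal. We have
\begin{equation}\label{EF}
E^{(a)}v(J)=\sum_{I\supset J,\ |I|=|J|+a}v(I),\qquad
F^{(a)}v(J)=\sum_{I\subset J,\ |I|=|J|-a}v(I).
\end{equation}
Both $E$ and $F$ kill the vector $\delta=v(10)-v(01)$.

Let $s_i$ exchange the tensor factors $i$ and $i+1$, and put $\pi_i=1-s_i$. Then
\begin{equation}\label{TL}
\pi_i^2=2\pi_i,\qquad \pi_i\pi_{i\pm1}\pi_i=\pi_i,\qquad
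\pi_i\pi_j=\pi_j\pi_i\quad(|i-j|>1).
\end{equation}
So the $\pi_i$ give an action of the Temperley--Lieb algebra with loop value
$2$, and the $-\pi_i$ give one with loop value $-2$.

\subsection{Singular blocks for $\gl$}

\subsubsection{Verma and parabolic Verma modules}

Our reference for category $\cO$ is [H]. Let $e_1,\dots,e_n$ be the weights of
$\C^n$, let $\alpha_i=e_i-e_{i+1}$, and let $W=S_n$. Write $M_\lambda$ for the
Verma module of highest weight $\lambda-\rho$ and $P_\lambda$ for its projective
cover. For integral $\lambda$, let $\cO(\lambda)$ be the block of $M_\lambda$.
It is equivalent to the module category of a finite-dimensional algebra of
finite global dimension. In particular, a module with class zero in the
Grothendieck group is zero. The $[M_\nu]$ with $\nu\in W\lambda$ form a basis of
this group, and so do the $[P_\nu]$.

For $\lambda=\sum_{i\in I}e_i$ we write $M(I)$, $P(I)$ and $L(I)$ for the Verma
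module, its projective cover and its simple quotient. The modules with $|I|=k$
lie in one block, denoted $\cO_{k,n-k}$. Put
$\cO_n=\bigoplus_{k=0}^n\cO_{k,n-k}$ and identify
\[
K(\cO_n)=\vn,\qquad [M(I)]=v(I).
\]

Let $S\subset\{1,\dots,n-1\}$ contain no two consecutive numbers, and let
$\mathfrak p_S$ be the corresponding standard parabolic subalgebra. Call $I$
\emph{$S$-admissible} if it reads $10$ in positions $i,i+1$ for every $i\in S$.
The highest weight of $M(I)$ then extends to a character of $\mathfrak p_S$.
Inducing this character gives the parabolic Verma module $N_S(I)$, a quotient of
$M(I)$. By the Poincar\'e--Birkhoff--Witt theorem its formal character is that
of $M(I)$ times $\prod_{i\in S}(1-e^{-\alpha_i})$. Thus
\begin{equation}\label{N}
[N_S(I)]=\pi_Sv(I),\qquad\text{where }\pi_S=\prod_{i\in S}\pi_i .
\end{equation}

\subsubsection{Projective functors}

A projective functor is a direct summand of the functor $V\otimes-$, for a
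finite-dimensional module $V\in\cO$. It is exact. The module
$V\otimes M_\lambda$ has a Verma flag with factors $M_{\lambda+\nu}$, where
$\nu$ runs over the weights of $V$ with multiplicity, and a direct summand of a
module with a Verma flag has a Verma flag [H, 3.6, 3.7]. Hence every projective
functor $\Phi$ on $\cO_n$ satisfies
\begin{equation}\label{pos}
\langle[\Phi M(J)],v(I)\rangle\in\Z_{\ge0}.
\end{equation}

We use the following classification ([BG, Theorem~3.3]; see also [H, 10.8]). It
holds for every reductive Lie algebra.

\begin{prop}[Bernstein--Gelfand]\label{BG}
Let $\lambda,\mu$ be integral weights, with $\lambda$ maximal in $W\lambda$, and
let $W_\lambda$ be the stabilizer of $\lambda$. Every projective functor
$\cO(\lambda)\to\cO(\mu)$ is a finite direct sum of indecomposable ones. The
rule $\Phi\mapsto\Phi M_\lambda$ is a bijection from the isomorphism classes of
the latter to the modules $P_\nu$ such that $\nu\in W\mu$ is minimal in
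$W_\lambda\nu$.
\end{prop}

\begin{corollary}\label{cor}
{\rm(a)} The multiplicities of the indecomposable summands of a projective
functor between integral blocks are determined by its action on Grothendieck
groups.

{\rm(b)} Up to isomorphism there are $1+\min(c,k,n-c,n-k)$ indecomposable
projective functors $\cO_{c,n-c}\to\cO_{k,n-k}$.
\end{corollary}

\emph{Proof:} Part (a) holds because the $[P_\nu]$ are linearly independent. For
(b) we count the orbits of $S_c\times S_{n-c}$ on $k$-element sets $I$. They are
indexed by $|I\cap\{1,\dots,c\}|$, which runs from $\max(0,c+k-n)$ to
$\min(c,k)$. $\square$

\subsubsection{Zuckerman functors}

This subsection is not needed until Section~\ref{zuck}. Let
$\cO_n^S\subset\cO_n$ be the Serre subcategory of locally
$\mathfrak p_S$-finite modules. Its simple objects are the $L(I)$ with $I$
$S$-admissible. Let $Z_SM$ be the largest quotient, and $\Gamma_SM$ the largest
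submodule, of $M$ lying in $\cO_n^S$. When $S=\{i\}$ we write $i$ for $S$. We
need two classical results.

\begin{prop}[Reciprocity; {[RC], [H, 3.11, 9.8]}]\label{RC}
For $M\in\cO_n$ we have $[M:L(J)]=\langle[P(J)],[M]\rangle$. The module
$Z_SP(J)$ has a filtration by the modules $N_S(I)$, in which $N_S(I)$ occurs
$[N_S(I):L(J)]$ times.
\end{prop}

\begin{prop}[Duality; {[EW]}]\label{EW}
For all $p\in\Z$ there is a natural isomorphism
$\cR^p\Gamma_i\cong\mathcal L_{2-p}Z_i$ between the right derived functors of
$\Gamma_i$ and the left derived functors of $Z_i$. In particular, both vanish in
degrees above $2$.
\end{prop}

\section{The singular categorification}

\subsection{Projective functors and $\dU$}
\label{proj}

\subsubsection{Lifting the action}

Let $f(E^{(a)}1_{2k-n})$ be the functor $\cO_{k,n-k}\to\cO_{k+a,n-k-a}$ which
tensors with $\Lambda^a\C^n$ and projects to the target block. Define
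$f(F^{(a)}1_{2k-n}):\cO_{k,n-k}\to\cO_{k-a,n-k+a}$ in the same way from the dual
of $\Lambda^a\C^n$. Extend both by zero to $\cO_n$. A generator whose left or
right weight does not occur in $\vn$ is sent to the zero functor. For a word $x$
in the generators, $f(x)$ denotes the corresponding composition. In particular,
(\ref{basis}) defines $f(x)$ for $x\in\dB$.

\begin{theorem}[{[BFK, Theorems 1--3]}]\label{action}
The functor $f(x)$ acts on $K(\cO_n)=\vn$ as $x$. For finitely many words
$x_p,y_q$, the functors $\bigoplus_pf(x_p)$ and $\bigoplus_qf(y_q)$ are
isomorphic if and only if $\sum_px_p$ and $\sum_qy_q$ act equally on $\vn$.
\end{theorem}

\emph{Proof:} We argue as in [BFK]. The weights of $\Lambda^a\C^n$ are the sums
of $a$ distinct $e_i$. Adding such a weight to a binary word gives a binary word
exactly when it turns $a$ zeros into ones. So the Verma flag of
$\Lambda^a\C^n\otimes M(J)$ gives the first formula of (\ref{EF}), and the dual
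module gives the second. Now apply Corollary~\ref{cor}(a). $\square$

\medskip
For example, on $\cO_{k,n-k}$ we obtain
\[
f(EF1_{2k-n})\oplus\Id^{\oplus(n-k)}\cong f(FE1_{2k-n})\oplus\Id^{\oplus k}.
\]

\subsubsection{The canonical basis and indecomposable functors}
\label{main}

\begin{theorem}[{[BFK, Theorem 4]}]\label{canonical}
For $x\in\dB$ the functor $f(x)$ is zero or indecomposable. Every indecomposable
projective functor $\cO_n\to\cO_n$ is isomorphic to $f(x)$ for exactly one
$x\in\dB$.
\end{theorem}

\emph{Proof:} It suffices to fix $0\le c,k\le n$ and to consider functors
$\cO_{c,n-c}\to\cO_{k,n-k}$, together with the elements of $\dB$ of right weight
$2c-n$ and left weight $2k-n$.

Suppose first that $c+k\le n$, and put $m=\min(c,k)$. By (\ref{basis}) these
elements are
\[
x_r=E^{(k-r)}1_{2r-n}F^{(c-r)},\qquad r\le m .
\]
For $r<0$ we have $f(x_r)=0$. Put $B_r=f(x_r)$ for $0\le r\le m$. By (\ref{EF}),
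the coefficient of $v(I)$ in $x_rv(J)$ counts the $r$-element sets contained in
both $I$ and $J$:
\begin{equation}\label{binom}
\langle x_rv(J),v(I)\rangle=\binom{|I\cap J|}{r}\qquad(|J|=c,\ |I|=k).
\end{equation}
For $0\le t\le m$ consider the words
\[
J_t=(10)^t\,1^{c-t}\,0^{k-t}\,0^{n-c-k},\qquad
I_t=(10)^t\,0^{c-t}\,1^{k-t}\,0^{n-c-k}.
\]
They satisfy $|J_t|=c$, $|I_t|=k$ and $|I_t\cap J_t|=t$.

\medskip
(i) \emph{$B_t$ has an indecomposable summand $\Phi_t$, of multiplicity one,
which is not a summand of any $B_r$ with $r>t$.}

The number $\langle[\Phi M(J_t)],v(I_t)\rangle$ is additive in $\Phi$, and is a
nonnegative integer by (\ref{pos}). For $\Phi=B_r$ it equals $\binom tr$, which
is $1$ for $r=t$ and $0$ for $r>t$. Take for $\Phi_t$ the indecomposable summand
of $B_t$ on which it is nonzero.

\medskip
(ii) \emph{$B_t$ has an indecomposable summand $\Psi_t$ which is not a summand
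of any $B_r$ with $r<t$.}

Let $N=N_S(J_t)$ with $S=\{1,3,\dots,2t-1\}$. By (\ref{N}),
\[
[N]=\delta^{\otimes t}\otimes v(1^{c-t}0^{n-c-t}).
\]
Since $F\delta=0$ and the last factor has only $c-t$ ones, $F^{(c-r)}$ kills
$[N]$ for $r<t$. Hence $B_rN=0$ for $r<t$. On the other hand, $[N]$ is $v(J_t)$
plus terms $\pm v(J)$ with $|I_t\cap J|<t$. So (\ref{binom}) gives
$\langle x_t[N],v(I_t)\rangle=1$, and $B_tN\ne0$. Take for $\Psi_t$ an
indecomposable summand of $B_t$ which does not kill $N$.

\medskip
Now fix $r$. By (i) and (ii), the $m$ functors
\[
\Phi_0,\dots,\Phi_{r-1},\ \Psi_{r+1},\dots,\Psi_m
\]
are pairwise nonisomorphic, and none of them is a summand of $B_r$. By
Corollary~\ref{cor}(b) there are only $m+1$ indecomposable functors in all. So
every indecomposable summand of $B_r$ is isomorphic to $\Phi_r$. As $\Phi_r$ has
multiplicity one, $B_r\cong\Phi_r$. By (i) the $m+1$ functors $B_0,\dots,B_m$
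are pairwise nonisomorphic, so they form the complete list.

If $c+k>n$, put $c'=n-c$, $k'=n-k$ and $m=\min(c',k')$. The basis elements are
now $x_r=F^{(k'-r)}1_{n-2r}E^{(c'-r)}$ with $r\le m$, and again $f(x_r)=0$ for
$r<0$. Formula (\ref{binom}) holds with $|I\cap J|$ replaced by the number of
common zeros. The same proof applies to the words
\[
J_t=(10)^t\,0^{c'-t}\,1^{k'-t}\,1^{n-c'-k'},\qquad
I_t=(10)^t\,1^{c'-t}\,0^{k'-t}\,1^{n-c'-k'},
\]
counting zeros instead of ones and using $E\delta=0$. $\square$

\medskip
\emph{Remark:} The characters which [BFK] takes from Kazhdan--Lusztig theory now
come out as a consequence. For instance, if $c+k\le n$, then
$B_rM(1^c0^{n-c})$ is an indecomposable projective module, and $M(I)$ occurs in
it $\binom{|I\cap\{1,\dots,c\}|}{r}$ times for $|I|=k$.

\subsection{Zuckerman functors and the Temperley--Lieb relations}
\label{zuck}

\subsubsection{An Euler characteristic formula}

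Identify $\cO_n$ with the category of finite-dimensional modules over a
finite-dimensional algebra $A$. Being a Serre subcategory, $\cO_n^i$ consists of
the modules killed by an ideal $\fa_i$ with $\fa_i^2=\fa_i$. Put $A_i=A/\fa_i$,
so that $Z_i=A_i\otimes_A-$ and $\Gamma_i=\Hom_A(A_i,-)$. Put
$T_i=\Tor_1^A(A_i,-)$. Proposition~\ref{EW} gives
\[
T_i\cong\cR^1\Gamma_i,\qquad \Tor_2^A(A_i,-)\cong\Gamma_i,\qquad
\Tor_p^A(A_i,-)=0\quad(p>2).
\]

\begin{lemma}\label{euler}
If $P\in\cO_n$ is projective, then $[Z_SP]=\pi_S[P]$. For every $M\in\cO_n$,
\begin{equation}\label{chi}
[Z_iM]-[T_iM]+[\Gamma_iM]=\pi_i[M].
\end{equation}
\end{lemma}

\emph{Proof:} By Proposition~\ref{RC} and (\ref{N}),
\[
[Z_SP]=\sum_{I\ S\text{-admissible}}\langle[P],\pi_Sv(I)\rangle\,\pi_Sv(I).
\]
On $V_1^{\otimes2}$ the operator $\pi_1$ is
$u\mapsto\langle u,\delta\rangle\delta$. Taking tensor products, we see that the
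sum equals $\pi_S[P]$. Both sides of (\ref{chi}) are additive on short exact
sequences. They agree on projective modules, whose classes span $K(\cO_n)$.
$\square$

\medskip
If $M\in\cO_n^i$, then $Z_iM=\Gamma_iM=M$. Also $T_iM$ embeds in
$\fa_i\otimes_AM$, which vanishes because $\fa_i=\fa_i^2$. Thus
\begin{equation}\label{own}
T_iM=0\quad\text{and}\quad\pi_i[M]=2[M]\qquad(M\in\cO_n^i).
\end{equation}

\subsubsection{Equivalences between neighbouring subcategories}

\begin{theorem}[{[BFK, Theorem 5]}]\label{equiv}
If $|i-j|=1$, then $T_j:\cO_n^i\to\cO_n^j$ and $T_i:\cO_n^j\to\cO_n^i$ are
mutually inverse equivalences.
\end{theorem}

\emph{Proof:} No word is admissible for both $i$ and $j$, so
$\cO_n^i\cap\cO_n^j=0$. Hence $Z_j$ and $\Gamma_j$ vanish on $\cO_n^i$, and
$T_j$ is exact there. The same holds with $i$ and $j$ exchanged. For
$M\in\cO_n^i$, formulas (\ref{chi}), (\ref{own}) and (\ref{TL}) give
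\begin{equation}\label{class}
[T_iT_jM]=\pi_i\pi_j[M]=\tfrac12\pi_i\pi_j\pi_i[M]=[M].
\end{equation}
Tensoring $0\to\fa_j\to A\to A_j\to0$ with $M$ gives a natural exact sequence
\[
0\to T_jM\to\widetilde M\to M\to0,\qquad \widetilde M=\fa_j\otimes_AM .
\]
Its long exact sequence for $\Tor^A(A_i,-)$ contains
\[
\Gamma_i\widetilde M\longrightarrow M
\stackrel{\partial_M}{\longrightarrow}T_iT_jM ,
\]
with $\partial_M$ natural in $M$.

Let $M$ be simple. If $\partial_M=0$, then
$\widetilde M=\Gamma_i\widetilde M+T_jM$, and the sum is direct because
$\cO_n^i\cap\cO_n^j=0$. But $\fa_j\widetilde M=\widetilde M$, whereas $\fa_j$
kills $T_jM$. This forces $T_jM=0$, contradicting (\ref{class}). So $\partial_M$
is injective, and by (\ref{class}) it is bijective. Exactness and induction on
length give $\Id\cong T_iT_j$ on all of $\cO_n^i$. The other composition is
symmetric. $\square$

\subsubsection{The relations}

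Let $\cV_i=\cR\Gamma_i[1]$, regarded as an endofunctor of $D^b(\cO_n)$. It
preserves each block.

\begin{theorem}[{[BFK, Theorem 6]}]\label{TLthm}
There are isomorphisms of functors
\[
\cV_i^2\cong\cV_i[-1]\oplus\cV_i[1],\qquad
\cV_i\cV_{i\pm1}\cV_i\cong\cV_i,\qquad
\cV_i\cV_j\cong\cV_j\cV_i\quad(|i-j|>1).
\]
The functor $\cV_i$ acts on $\vn$ as $-\pi_i$ and commutes with projective
functors.
\end{theorem}

\emph{Proof:} A natural isomorphism of functors, evaluated on a bimodule, is an
isomorphism of bimodules. So Proposition~\ref{EW} gives
$\cR\Hom_A(A_i,A)\cong A_i[-2]$ in the derived category of bimodules. As $A$ has
finite global dimension,
\[
\cV_i\cong\cR\Hom_A(A_i,A)[1]\lot-\ \cong\ A_i[-1]\lot- .
\]
The relations therefore follow from three isomorphisms in that derived category.

\medskip
(i) $A_i\lot A_i\cong A_i\oplus A_i[2]$. By (\ref{own}), the left side has
homology $A_i$ in degrees $0$ and $2$, and no other homology. The map into it
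from $A\lot A_i$ is an isomorphism on $H_0$. The truncation map into it from
$A_i[2]$ is an isomorphism on $H_2$. Their sum is a quasi-isomorphism.

\medskip
(ii) $A_i\lot A_j\lot A_i\cong A_i[2]$ for $|i-j|=1$. At each of the two steps
only $\Tor_1$ survives, so the left side is $(T_iT_jA_i)[2]$. Apply
Theorem~\ref{equiv}.

\medskip
(iii) $A_i\lot A_j\cong A/(\fa_i+\fa_j)$ for $|i-j|>1$. The module $A_j=Z_jA$ is
filtered by modules $N_j(I)$. A root vector of weight $-\alpha_i$ acts
injectively on each of these, so $\Gamma_iA_j=0$. By Lemma~\ref{euler}, the
module $Z_iA_j=Z_{\{i,j\}}A$ has class $\pi_i\pi_j[A]=\pi_i[A_j]$. Now
(\ref{chi}) gives $T_iA_j=0$, and only $\Tor_0$ remains.

\medskip
The action of $\cV_i$ on $\vn$ is given by (\ref{chi}). Finally, a projective
functor $\Phi$ and its right adjoint, which is again projective, preserve
$\cO_n^i$. Uniqueness of left adjoints gives $Z_i\Phi\cong\Phi Z_i$. This
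isomorphism passes to derived functors, because $\Phi$ is exact and preserves
projective modules. $\square$

\section{The parabolic categorification}
\label{parab}

\subsection{Projective functors and the Temperley--Lieb relations}

Let $\mu$ be regular, dominant and integral, and identify $K(\cO(\mu))$ with
$\Z W$ by $[M_{w\mu}]=w$. Consider the parabolic subcategory of $\cO(\mu)$
attached to a standard parabolic subgroup $W'\subset W$. By Weyl's character
formula [H, 9.6], the classes of its parabolic Verma modules are, up to sign,
\[
a_C=\sum_{w\in C}\mathrm{sgn}(w)\,w,\qquad C\in W'\backslash W .
\]
They form a basis of its Grothendieck group.

For $W'=S_k\times S_{n-k}$ call this subcategory $\cO^{k,n-k}$. The cosets are
$C_I=\{w: w(I)=\{1,\dots,k\}\}$ with $|I|=k$. Put
$\cO^n=\bigoplus_k\cO^{k,n-k}$ and identify $K(\cO^n)$ with $\vn$ by
$a_{C_I}=v(I)$. Translation through the $i$-th wall is an indecomposable
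projective functor $\theta_i$ on $\cO(\mu)$. It acts on $\Z W$ as right
multiplication by $1+s_i$, hence on $K(\cO^n)$ as $\pi_i$.

\begin{prop}[{[ES], [BFK, Section 4.1]}]
On $\cO^n$ we have $\theta_i^2\cong\theta_i\oplus\theta_i$,
$\theta_i\theta_{i\pm1}\theta_i\cong\theta_i$, and
$\theta_i\theta_j\cong\theta_j\theta_i$ for $|i-j|>1$.
\end{prop}

\emph{Proof:} The first and last relations hold on $\cO(\mu)$ by
Corollary~\ref{cor}(a). For $j=i\pm1$ the same corollary gives
\[
\theta_i\theta_j\theta_i\oplus\theta_j\cong
\theta_j\theta_i\theta_j\oplus\theta_i ,
\]
and so $\theta_i\theta_j\theta_i\cong\theta_i\oplus\Phi$ for some projective
functor $\Phi$. By (\ref{TL}), $\Phi$ kills $K(\cO^n)$. It therefore kills
$\cO^n$. $\square$

\subsection{Zuckerman functors and $\slt$}

Let $\cO^{k,l,n-k-l}$ be the parabolic subcategory attached to
$S_k\times S_l\times S_{n-k-l}$. It contains $\cO^{k,n-k}$ and
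$\cO^{k+l,n-k-l}$. Composing either inclusion with the derived right adjoint of
the other gives functors
\[
D^b(\cO^{k,n-k})\rightleftarrows D^b(\cO^{k+l,n-k-l}).
\]

\begin{prop}[{[BLM], [BFK, Section 4.2]}]
These functors act on Grothendieck groups as $E^{(l)}$ and $F^{(l)}$.
\end{prop}

\emph{Proof:} An inclusion of parabolic subcategories sends $a_C$ to the sum of
the $a_{C'}$ over the smaller cosets $C'\subset C$. Each parabolic subcategory
is a highest weight category with a duality fixing its simple objects
[H, Chapter~9], so its basis $\{a_C\}$ is orthonormal for its Euler form. The
derived right adjoint thus acts by the transposed matrix, sending $a_{C'}$ to
$a_C$. The cosets of $S_k\times S_l\times S_{n-k-l}$ are the sets $C_J\cap C_I$
with $J\subset I$, $|J|=k$ and $|I|=k+l$. The two compositions are therefore
given by (\ref{EF}). $\square$

\begin{thebibliography}{MM2}

\bibitem[BFK]{BFK} J.~Bernstein, I.~Frenkel and M.~Khovanov, A categorification
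of the Temperley--Lieb algebra and Schur quotients of $U(\slt)$ via projective
and Zuckerman functors, Selecta Math. 5 (1999), 199--241.

\bibitem[BG]{BGe} J.~Bernstein and S.~Gelfand, Tensor products of finite and
infinite dimensional representations of semisimple Lie algebras, Compositio
Math. 41 (1980), 245--285.

\bibitem[BGS]{BGS} A.~Beilinson, V.~Ginzburg and W.~Soergel, Koszul duality
patterns in representation theory, J. Amer. Math. Soc. 9 (1996), 473--527.

\bibitem[BL]{BL} A.~Beliakova and A.~Lauda, Categorified quantum $sl(2)$ is an
inverse limit of flag 2-categories, arXiv:1205.3608.

\bibitem[BLM]{BLM} A.~Beilinson, G.~Lusztig and R.~MacPherson, A geometric
setting for the quantum deformation of $GL_n$, Duke Math. J. 61 (1990),
655--677.

\bibitem[CR]{CR} J.~Chuang and R.~Rouquier, Derived equivalences for symmetric
groups and $\slt$-categorification, Ann. of Math. 167 (2008), 245--298.

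\bibitem[ES]{ES} T.~Enright and B.~Shelton, Categories of highest weight
modules: applications to classical Hermitian symmetric pairs, Mem. Amer. Math.
Soc. 67 (1987), no.~367.

\bibitem[EW]{EWa} T.~Enright and N.~Wallach, Notes on homological algebra and
representations of Lie algebras, Duke Math. J. 47 (1980), 1--15.

\bibitem[FK]{FK} I.~Frenkel and M.~Khovanov, Canonical bases in tensor products
and graphical calculus for $U_q(\slt)$, Duke Math. J. 87 (1997), 409--480.

\bibitem[FKS]{FKS} I.~Frenkel, M.~Khovanov and C.~Stroppel, A categorification
of finite-dimensional irreducible representations of quantum $sl(2)$ and their
tensor products, arXiv:math/0511467.

\bibitem[GJ]{GJ} J.~Graver and W.~Jurkat, The module structure of integral
designs, J. Combin. Theory Ser. A 15 (1973), 75--90.

\bibitem[H]{H} J.~Humphreys, \emph{Representations of semisimple Lie algebras in
the BGG category $\cO$}, Grad. Stud. Math. 94, Amer. Math. Soc., 2008.

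\bibitem[La]{La} A.~Lauda, A categorification of quantum $sl(2)$,
arXiv:0803.3652.

\bibitem[Lu]{Lu} G.~Lusztig, \emph{Introduction to quantum groups},
Birkh\"auser, 1993.

\bibitem[MM1]{MM1} V.~Mazorchuk and V.~Miemietz, Cell 2-representations of
finitary 2-categories, arXiv:1011.3322.

\bibitem[MM2]{MM2} V.~Mazorchuk and V.~Miemietz, Additive versus abelian
2-representations of fiat 2-categories, arXiv:1112.4949.

\bibitem[MP]{MP} D.~Mili\v ci\'c and P.~Pand\v zi\'c, On degeneration of the
spectral sequence for the composition of Zuckerman functors, Glasnik Mat. 32
(1997).

\bibitem[MS]{MS} V.~Mazorchuk and C.~Stroppel, On functors associated to a
simple root, arXiv:math/0410339.

\bibitem[RC]{RCa} A.~Rocha-Caridi, Splitting criteria for $\mathfrak g$-modules
induced from a parabolic and the Bernstein--Gelfand--Gelfand resolution of a
finite dimensional, irreducible $\mathfrak g$-module, Trans. Amer. Math. Soc.
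262 (1980), 335--366.

\bibitem[RH]{RH} S.~Ryom-Hansen, Koszul duality of translation and Zuckerman
functors, J. Lie Theory 14 (2004), 151--163.

\bibitem[So]{So} W.~Soergel, Kategorie $\cO$, perverse Garben und Moduln \"uber
den Koinvarianten zur Weylgruppe, J. Amer. Math. Soc. 3 (1990), 421--445.

\bibitem[St]{St} C.~Stroppel, Categorification of the Temperley--Lieb category,
tangles, and cobordisms via projective functors, Duke Math. J. 126 (2005),
547--596.

\bibitem[We]{We} B.~Webster, Comparison of canonical bases for Schur and
universal enveloping algebras, arXiv:1503.08734.

\end{thebibliography}

\end{document}
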